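\documentclass[prd,amsmath,amssymb,nofootinbib,notitlepage]{revtex4}

\begin{document}

\title{TeV-Scale Asymmetric Dark Matter and Baryogenesis from $SU(2)_\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sphalerons of a gauged lepton symmetry $SU(2)_\ell$ have been proposed as the common origin of baryons and asymmetric dark matter. Existing versions require a dark matter mass near $5$~GeV, a still lighter mediator, and thermalized right-handed neutrinos. We construct a renormalizable $SU(2)_\ell$ theory that needs none of these. After the phase transition, an interaction among the lepton partners relaxes the dark asymmetry to a value that vanishes for an ideal gas. Electroweak corrections leave a remainder, $n_X/n_{B-L}=9(2g^2-g'^2)/(136\pi^2)$ at leading order, which contains no new coupling and no Boltzmann factor. With screening and threshold corrections included, the observed abundance requires a mass of about $0.9$~TeV, with an estimated uncertainty of $20\%$. The dark matter is a Dirac weak triplet whose symmetric component annihilates through ordinary weak interactions. It lies just beyond the present limits from disappearing tracks and direct detection.
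\end{abstract}

\maketitle

\section{Introduction}

Dark matter (DM) outweighs ordinary matter by a factor $\Omega_{\rm DM}/\Omega_B=5.36$ \cite{Planck}, and no particle of the Standard Model (SM) can account for it. A new gauge symmetry is an attractive place to look. Anomaly cancellation calls for new fermions, and the symmetry breaking can leave behind a charge that keeps the lightest of them stable.

The SM also fails to produce the baryon asymmetry, since its electroweak transition is a crossover and its CP violation is too weak. A new non-Abelian group that breaks in a first order transition can satisfy all of Sakharov's conditions \cite{Sakharov,Shu}.

Asymmetric dark matter (ADM) ties the two problems together \cite{Nussinov,KLZ}. When anomalies or chemical equilibrium relate the two number densities, their ratio is usually a rational number of order one, and the DM mass is in the GeV range. This is the outcome in models based on new sphalerons \cite{Aidno,BarrChen}, including the recent one of Ref.~\cite{Blennow26}. Heavier ADM has been obtained from a Boltzmann factor \cite{BCF,Xo,Higgsogenesis,MADM}, which makes the abundance exponentially sensitive to the ratio of a mass to a decoupling temperature. It can also be obtained from adjustable branching ratios and washout rates \cite{FRV}, in which case the mass is no longer predicted.

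Fornal, Shirman, Tait and Rittenhouse West \cite{FSTW} proposed to place the leptons in doublets of a new group $SU(2)_\ell$, whose sphalerons generate both asymmetries at the bubble walls. Fornal and Pierre \cite{FP} later raised the breaking scale to $10$~PeV and studied the gravitational waves. Both papers arrive at a DM mass of about $5$~GeV. To remove the symmetric component they need a scalar with a GeV mass, far below the breaking scale. The right-handed neutrinos are charged under $SU(2)_\ell$ and become dark radiation, for which recent measurements leave little room \cite{Neff}.

In this paper we show that $SU(2)_\ell$ baryogenesis can instead lead to ADM at the TeV scale while keeping the mass calculable. We choose the lepton partners so that their equilibrium asymmetry cancels in an ideal gas. Their weak charges differ, so the cancellation fails at two loops in the pressure, and the dark number $X$ settles at
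\begin{equation}
\frac{n_X}{n_{B-L}}=\frac{9\,(2g^2-g'^2)}{136\pi^2}+O(g^3)\ ,
\label{main}
\end{equation}
up to two power corrections that we compute. The DM is therefore heavier than in conventional ADM by an inverse electroweak loop factor. No light mediator is needed, and there is no dark radiation.

It has long been known that a cancellation of this kind can be lifted by small corrections. Lepton masses leave a baryon asymmetry when $B-L=0$ \cite{KRS,LS}, and thermal masses prevent strong sphalerons from switching off electroweak baryogenesis \cite{GS}. We also borrow the transfer operator of Ref.~\cite{KLZ} and the susceptibilities of Refs.~\cite{BS,V1,V2}. The new elements are the model and, to our knowledge, the use of such a cancellation to fix the DM mass through measured gauge couplings. As in Ref.~\cite{FSTW}, the common normalization of the two asymmetries is fitted by choosing the strength of CP violation.

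\section{Model}

The gauge group is $SU(3)_c\times SU(2)_W\times U(1)_Y\times SU(2)_\ell$. We write all fermions as left-handed fields. The $SU(2)_\ell$ doublets are
\begin{equation}
\hat l=\begin{pmatrix} l\\ \tilde l\end{pmatrix},\qquad
\hat e^c=\begin{pmatrix} e^c\\ \tilde e\end{pmatrix},\qquad
\hat\Sigma=\begin{pmatrix}\Sigma\\ \chi\end{pmatrix}.
\end{equation}
There are three families of $\hat l$ and $\hat e^c$, and a single $\hat\Sigma$, which is a weak triplet. These doublets differ from those of Ref.~\cite{FSTW} in two ways. The triplet takes the place of the three doublets of right-handed neutrinos, and it is $e^c$, rather than $e_R$, that is aligned with $l$. The $SU(2)_\ell^2\,U(1)_Y$ anomaly cancels between $\hat l$ and $\hat e^c$. The total number of doublets is twelve, so there is no global anomaly. All the new fermions are vector-like or neutral under the SM group.

\begin{table}[t]
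\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c||c|c|c||c|c|}
\hline
Field & Copies & $SU(2)_\ell$ & $SU(2)_W$ & $U(1)_Y$ & $Q$ & $X$\\
\hline\hline
$\hat l$ & 3 & 2 & 2 & $-1/2$ & $-3/4$ & $1/2$\\
$\hat e^c$ & 3 & 2 & 1 & $1$ & $5/4$ & $1/2$\\
$\hat\Sigma$ & 1 & 2 & 3 & $0$ & $-3/4$ & $1/2$\\
\hline
$l'$ & 3 & 1 & 2 & $1/2$ & $1/2$ & $-1$\\
$e'$ & 3 & 1 & 1 & $-1$ & $-3/2$ & $-1$\\
$\chi'$ & 1 & 1 & 3 & $0$ & $1/2$ & $-1$\\
$\Sigma'$ & 1 & 1 & 3 & $0$ & $1$ & $0$\\
$\nu^c$ & 3 & 1 & 1 & $0$ & $1$ & $0$\\
$F_l,\ F_l^c$ & 3 & 1 & 2 & $\mp1/2$ & $\mp1$ & $0$\\
$F_e,\ F_e^c$ & 3 & 1 & 1 & $\mp1$ & $\mp1$ & $0$\\
\hline
$\Phi_i$ & 2 & 2 & 1 & $0$ & $1/4$ & $1/2$\\
$\eta$ & 1 & 1 & 2 & $1/2$ & $1$ & $2$\\
\hline
\end{tabular}
\caption{Leptons and new fields. The last two rows are scalars. Quarks have $Q=1/3$, the SM Higgs $H$ has $Q=0$, and both have $X=0$.}
\label{fields}
\end{table}

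Table~\ref{fields} lists the fields. We impose one global symmetry, $U(1)_Q$, which extends $B-L$. Apart from the quark Yukawas, the fermion masses and Yukawa couplings that it allows are
\begin{eqnarray}
-\mathcal L_Y&=&\sum_{i=1,2}\Big[Y_l^i\,\hat l\,\Phi_i\,l'+Y_e^i\,\hat e^c\Phi_i\,e'+Y_\chi^i\,\hat\Sigma\,\Phi_i\,\chi'
+\Phi_i^\dagger\big(h_l^i\,\hat l\,F_l^c+h_e^i\,\hat e^cF_e+h_\Sigma^i\,\hat\Sigma\,\Sigma'\big)\Big]\nonumber\\
&&+\,M_lF_lF_l^c+M_eF_eF_e^c+F_l\big(y_1H^\dagger F_e^c+y_2H\Sigma'+y_3H\nu^c\big)+y_4F_l^cHF_e\nonumber\\
&&+\,\kappa\,\eta\,l'e'+\kappa'\,\eta^\dagger l'\chi'+{\rm h.c.}
\label{lag}
\end{eqnarray}
Flavor indices are suppressed, and the flavor structure is generic. The potential for $\Phi_{1,2}$ is the CP-violating two doublet potential of Ref.~\cite{FSTW}. The scalar $\eta$ is heavy and has no vacuum expectation value (vev).

The vevs $\langle\Phi_i\rangle=(v_i,0)^T/\sqrt2$, with $v_\ell^2=|v_1|^2+|v_2|^2$, give the new gauge bosons $W'$ and $Z'$ the mass $g_\ell v_\ell/2$. They leave $Q-T_\ell^3/2$ and $X-T_\ell^3$ unbroken. By Gauss's law these coincide with $Q$ and $X$ on physical states, so we keep the same names. The lower components pair with $l'$, $e'$ and $\chi'$ to form Dirac fermions $\tilde l$, $\tilde e$ and $\chi$ with $X=1$, which we call the partners. The fields $\Sigma$ and $\Sigma'$ form a Dirac triplet with $X=0$.

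The heavy leptons $F$ mix with $l$ and $e^c$ through angles $\theta\sim hv_\ell/M$. This generates the charged lepton Yukawas $y_e\sim y_1\theta_l\theta_e$, a coupling $y_\Sigma\,lH\Sigma'$ with $y_\Sigma\sim y_2\theta_l$, and Dirac neutrino Yukawas $y_\nu\sim y_3\theta_l$. The $\nu^c$ are gauge singlets with tiny couplings and never thermalize. Table~\ref{light} lists the species in the plasma well below $v_\ell$.

\begin{table}[t]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|c|c|c||c|c|c|}
\hline
 & $q$ & $u_R$ & $d_R$ & $l$ & $e^c$ & $H$ & $\Sigma$ & $\tilde l$ & $\tilde e$ & $\chi$\\
\hline\hline
$k$ & 18 & 9 & 9 & 6 & 3 & 4 & 6 & 12 & 6 & 6\\
$Y$ & $1/6$ & $2/3$ & $-1/3$ & $-1/2$ & $1$ & $1/2$ & $0$ & $-1/2$ & $1$ & $0$\\
$Q$ & $1/3$ & $1/3$ & $1/3$ & $-1$ & $1$ & $0$ & $-1$ & $-1/2$ & $3/2$ & $-1/2$\\
$X$ & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 1 & 1 & 1\\
\hline
$\mu_i/\mu$ & $1/6$ & $-1/3$ & $2/3$ & $-1/2$ & $0$ & $-1/2$ & $-1$ & $0$ & $1/2$ & $-1/2$\\
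\hline
\end{tabular}
\caption{Light species and their unbroken charges. In an ideal gas the asymmetry summed over families is $n_i=k_i\mu_iT^2/6$. The last row is the solution (\ref{sol}).}
\label{light}
\end{table}

Every field in Table~\ref{light} satisfies $(-1)^Fe^{3\pi iQ}=(-i)^X$, where $(-1)^F$ is fermion parity. Conservation of $Q$ therefore implies conservation of $X$ modulo 4. An operator of the low energy theory that violates $X$ must contain at least four partners and has dimension at least six. At dimension six, conservation of $Q$ requires exactly one $\tilde e$, and hypercharge then requires two $\tilde l$. The leading $X$-violating reaction is thus unique up to crossing:
\begin{equation}
\tilde l+\tilde l+\tilde e+\chi\ \leftrightarrow\ 0\ .
\label{reaction}
\end{equation}
Exchange of $\eta$ generates it through the operator $(\kappa\kappa'/M_\eta^2)(l'e')(l'\chi')$. We define a scale $\Lambda\sim M_\eta/|\kappa\kappa'|^{1/2}$ by writing the resulting relaxation rate of $X$ as $\Gamma_X=T^5/\Lambda^4$.

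We take $\chi$ to be the lightest partner and use the benchmark
\begin{gather}
g_\ell=1,\qquad v_\ell=8\times10^7\ {\rm GeV},\qquad \Lambda=6.6\times10^8\ {\rm GeV},\qquad \kappa\sim\kappa',\nonumber\\
m_{\tilde l}\simeq m_{\tilde e}\simeq40\ {\rm TeV},\qquad m_\Sigma=2\ {\rm TeV},\qquad y_\Sigma\sim10^{-3}.
\label{bench}
\end{gather}
The scalars that carry $X$ are at least as heavy as the $W'$. The small Yukawa couplings of the partners and of $\Sigma$ are technically natural.

\section{Baryogenesis}

\subsection{Non-perturbative dynamics}

Neither $Q$ nor $X$ has an $SU(2)_W$ anomaly. For $Q$, each family of weak doublets contributes $1-\frac32+\frac12=0$, and the triplets contribute $-\frac32+\frac12+1=0$. For $X$, both sums are $1-1=0$. An $SU(2)_\ell$ sphaleron creates one quantum of each of the twelve doublets, so
\begin{equation}
\Delta Q=6\left(-\tfrac34\right)+3\left(\tfrac54\right)+3\left(-\tfrac34\right)=-3\ ,\qquad \Delta X=6\ .
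\label{sph}
\end{equation}
Before the transition, these sphalerons and the couplings $\kappa,\kappa'$ erase any earlier $Q$ and $X$. The bubble walls then produce the two charges in the ratio (\ref{sph}). Inside the bubbles $Q$ is conserved, while the reaction (\ref{reaction}) continues to act on $X$.

Equation~(\ref{sph}) also shows that $Q$ is exactly conserved modulo 3. Color singlet SM states have integer $Q$, so $\chi$ is absolutely stable. A Majorana mass for $\chi$ would change $Q$ by one unit. It is forbidden, and the DM does not oscillate into its antiparticle.

\subsection{Phase transition}

This subsection gives an order of magnitude estimate of the $Q$ asymmetry. Its size drops out of the DM mass.

\subsubsection{Strength of the transition}

Let $\lambda u^4/4$ be the quartic term along the direction $u$ of symmetry breaking. The transverse gauge bosons add $-g_\ell^3Tu^3/(16\pi)$ to the thermal potential, which gives $u_c/T_c\simeq g_\ell^3/(8\pi\lambda)$ \cite{Quiros}. For $g_\ell=1$ and $\lambda=0.02$ this ratio is about 2, and the transition occurs at $T_*\simeq0.3\,v_\ell$. The sphaleron energy inside the bubbles is then about $40\,T_*$. Since $\ln(T_*/H)\simeq24$, the sphalerons are switched off there.

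\subsubsection{Diffusion ahead of the wall}

We work in the frame of a thin wall at $z=0$, with plasma arriving from $z<0$ at speed $v_w$. CP violation in the wall drives a localized current $j(z)$ of $X$ charge, whose strength we parameterize by $\int j\,dz=-\epsilon\,v_wT^2$. With a common diffusion constant $D$, and to zeroth order in the slow rates, conservation of $X$ reads
\begin{equation}
v_wn_X-D\,\partial_zn_X+j=0\ .
\end{equation}
The bounded solution vanishes behind the wall and extends a distance $D/v_w$ ahead of it. Integrating the equation gives $\int n_X\,dz=\epsilon T^2$.

Suppose that one $F_e$ has $M_e\lesssim T_*$ and a large coupling $h_e$. In front of the wall we then have $\mu_\Phi=\mu_{\hat e^c}+\mu_{F_e}$ and $n_{\hat e^c}=n_{F_e}$. The weights of these species are $k=8,2,2$, so the excess of doublet fermions is $n_D=2n_X/9$. It biases the sphalerons according to $\dot n_Q=9\Gamma_\ell\,n_D/(2T^3)$, where $\Gamma_\ell\simeq20\,\alpha_\ell^5T^4$ is the Chern-Simons diffusion rate \cite{DRT}. We neglect the back reaction of the sphalerons, which is at most an order one effect for $v_w\gtrsim0.1$ and $D\simeq25/T$. With $g_*\simeq180$ the result is
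\begin{equation}
\frac{n_Q}{s}\simeq\frac{\epsilon\,\Gamma_\ell}{v_wTs}\simeq8\times10^{-7}\,\frac{\epsilon}{v_w}\ .
\end{equation}
The observed baryon abundance corresponds to $n_Q/s=2.5\times10^{-10}$. For $v_w=0.1$ this requires $\epsilon\simeq3\times10^{-5}$, two orders of magnitude below a loop factor. We do not derive $\epsilon$ from the wall profile, and we treat it as an input.

\subsection{Lepton and dark matter asymmetries}

\subsubsection{Cancellation in the ideal gas}

Consider temperatures $m_{\tilde e}\ll T\ll v_\ell$ at which the reaction (\ref{reaction}) is fast. Appendix~\ref{appA} shows that $Q$ and $Y$ are then the only conserved charges, so
\begin{equation}
\mu_i=Q_i\,\mu+Y_i\,\mu_Y\ .
\label{mus}
\end{equation}
Table~\ref{light} gives $\sum kY^2=\sum kYQ=20$ and $\sum kQ^2=37$. Hypercharge neutrality therefore implies
\begin{equation}
\mu_Y=-\mu\ ,\qquad n_Q=17\,\frac{\mu T^2}{6}\ .
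\label{sol}
\end{equation}
The dark asymmetry of an ideal gas is proportional to
\begin{equation}
\sum_ik_iX_i\,\mu_i=6\,\big(2\mu_{\tilde l}+\mu_{\tilde e}+\mu_\chi\big)=0\ .
\label{zero}
\end{equation}
The sum vanishes because it is the equilibrium condition of the reaction (\ref{reaction}). Three families and one triplet supply states in the proportion $2:1:1$, which is also the proportion in which they react. Since Eq.~(\ref{zero}) is a relation among chemical potentials, it remains true in the interacting plasma.

\subsubsection{Electroweak corrections}

Interactions change the relation between $n_i$ and $\mu_i$. We treat $\mu_Y$ as a constant background of the hypercharge field, which accounts for the exchange of its zero momentum mode \cite{KS,BS}.

Up to terms suppressed by the heavy scales, each partner is a Dirac fermion with gauge interactions only. A term in the pressure that couples its chemical potential to that of another species needs a partner loop odd in $\mu_i$. By Furry's theorem such a loop has at least three gauge legs. The diagram then carries six powers of the gauge couplings, of which soft Higgs propagators can remove one. Through order $g^4$ the response of the partners is therefore diagonal:
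\begin{equation}
n_i=k_i\,(1-\delta_i)\,\frac{\mu_iT^2}{6}\ ,\qquad
\delta_i=\frac{3}{8\pi^2}\big(g^2C_i+g'^2Y_i^2\big)\,\mathcal F_i+\frac{3m_i^2}{2\pi^2T^2}\ .
\label{delta}
\end{equation}
Here $C_i$ is the $SU(2)_W$ Casimir and $\mathcal F_i=1+O(g)$. The first term of $\delta_i$ is the standard two-loop correction \cite{BS}, and the second is the mass correction of a free Fermi gas.

Combining Eqs.~(\ref{zero}) and (\ref{delta}) with the last row of Table~\ref{light}, we find
\begin{equation}
n_X=-\frac{T^2}{6}\sum_ik_iX_i\,\delta_i\,\mu_i=3\,(\delta_\chi-\delta_{\tilde e})\,\frac{\mu T^2}{6}\ .
\label{nX}
\end{equation}
The first equality holds for any set of such partners with $\sum kXY=\sum kXQ=0$. It shows that the larger QCD and top Yukawa corrections cannot spoil the cancellation: they shift $\mu$ and $\mu_Y$, which already multiply the small $\delta_i$.

Forward scattering through $W'$ and $Z'$ exchange adds $-10\,(T^2/v_\ell^2)\,\mu T^2/6$ to $n_X$, as shown in Appendix~\ref{appB}. The equilibrium ratio is thus
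\begin{gather}
R(T)\equiv\frac{n_X}{n_Q}=\frac{9}{136\pi^2}\left[\,G-\frac{4(m_{\tilde e}^2-m_\chi^2)}{T^2}-\frac{80\pi^2}{9}\frac{T^2}{v_\ell^2}\right],\nonumber\\
G=2g^2\mathcal F_\chi-g'^2\mathcal F_{\tilde e}\ ,
\label{R}
\end{gather}
where $m_{\tilde e}^2$ is averaged over families. The leading term is Eq.~(\ref{main}). Debye screening is numerically important, and in Appendix~\ref{appB} we obtain
\begin{equation}
\mathcal F_\chi\simeq0.45\ ,\qquad \mathcal F_{\tilde e}\simeq0.61\ ,\qquad G\simeq0.33\ .
\label{G}
\end{equation}

\subsubsection{Decoupling}

The only slowly violated charge is $X$. The ratio $\xi=n_X/n_Q$ therefore obeys $\dot\xi=-\Gamma_X(\xi-R)$, with the initial value $\xi=-2$ from Eq.~(\ref{sph}). Define the decoupling temperature $T_d$ by
\begin{equation}
\tau\equiv\frac{\Gamma_X}{3H}=\left(\frac{T}{T_d}\right)^3,\qquad T_d^3=\frac{4.98\sqrt{g_*}\,\Lambda^4}{M_{\rm Pl}}\ .
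\end{equation}
With $g_*=159$ and $M_{\rm Pl}=1.22\times10^{19}$~GeV, the benchmark has $T_d=10^6$~GeV. Since $\dot\tau=-\Gamma_X$, the final ratio is
\begin{equation}
\xi_\infty=-2e^{-\tau_*}+\int_0^{\tau_*}d\tau\,e^{-\tau}R\big(T_d\tau^{1/3}\big)\ .
\end{equation}
At the transition $\tau_*\sim10^4$, so the initial value is forgotten. Bosons that carry $X$ are exponentially rare in the range that dominates the integral, provided their masses exceed about $20\,T_d$.

The integral replaces $T^p$ by $\Gamma(1+p/3)\,T_d^p$, and it evaluates the logarithmically running couplings at $T=e^{-\gamma_E/3}T_d$. The mass expansion in Eq.~(\ref{R}) fails only for $T\lesssim m_{\tilde e}$, a region of weight $(m_{\tilde e}/T_d)^3$. Using $\Gamma(1/3)=2.68$ and $\Gamma(5/3)=0.90$, we obtain
\begin{equation}
\xi_\infty\simeq2.2\times10^{-3}\left(1-32\,\frac{m_{\tilde e}^2}{T_d^2}-240\,\frac{T_d^2}{v_\ell^2}\right).
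\label{xi}
\end{equation}
The wall velocity, the diffusion constants and the CP-violating source do not appear.

\subsection{Baryon asymmetry}

Below $T_d$ both $Q$ and $X$ are conserved. The heavier partners decay through $W'$ exchange, $\tilde l\to l\,\chi\,\bar\Sigma$ and $\tilde e\to e^c\chi\,\bar\Sigma$. The triplet $\Sigma$ then decays promptly through $y_\Sigma$. The partner width follows from that of the muon, with a factor of three for the triplet:
\begin{equation}
\Gamma\simeq\frac{m^5}{128\pi^3v_\ell^4}\ .
\label{width}
\end{equation}
For the benchmark this is $6\times10^{-13}$~GeV. It exceeds by a factor of about 25 the expansion rate at $T=132$~GeV, where electroweak sphalerons freeze out \cite{DRT}.

By then all of $X$ resides in $\chi$, and the SM carries $n_{B-L}=n_Q+n_X/2\simeq n_Q$. The baryon asymmetry is \cite{KS,LS}
\begin{equation}
n_B=\frac{4\,(77T^2+27v^2)}{869T^2+333v^2}\,n_{B-L}\simeq0.344\,n_Q\ ,
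\label{B}
\end{equation}
where $v\simeq1.2\,T$ is the Higgs vev at freeze-out.

\section{Dark matter}

Electroweak loops make the charged components of $\chi$ heavier than the neutral one by about $166$~MeV \cite{MDM}. The DM is therefore a neutral Dirac fermion with no tree-level coupling to the $Z$. The observed abundance requires $m_\chi=m_p(\Omega_{\rm DM}/\Omega_B)\,n_B/n_X$. Equations~(\ref{xi}) and (\ref{B}) give
\begin{equation}
m_\chi\simeq\frac{0.78\ {\rm TeV}}{1-32\,m_{\tilde e}^2/T_d^2-240\,T_d^2/v_\ell^2}\ .
\label{mass}
\end{equation}
We estimate the uncertainty of the numerator at $20\%$, mostly from the truncation of the thermal series.

For the benchmark the two power corrections are $5\%$ and $4\%$, and
\begin{equation}
m_\chi\simeq0.86\ {\rm TeV}\ .
\end{equation}
Varying $T_d$ from $5\times10^5$ to $2\times10^6$~GeV changes the transfer rate by a factor of 64, yet $m_\chi$ stays between $0.85$ and $1.0$~TeV. The plateau cannot be made arbitrarily wide. The decays (\ref{width}) must precede sphaleron freeze-out, which for masses near the benchmark requires $v_\ell\lesssim2000\,m_{\tilde e}$. The two corrections then add up to at least about $8\%$. Equation~(\ref{mass}) is predictive only while they remain small.

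The symmetric component needs no new mediator. Averaged over the triplet, the tree-level electroweak annihilation cross section is $\langle\sigma v\rangle=37\pi\alpha_W^2/(12m_\chi^2)$ \cite{Mitridate}. Inverse annihilations are negligible for $x=m_\chi/T>30$. From then on the ratio $r=n_{\bar\chi}/n_\chi<1$ obeys \cite{GSV}
\begin{equation}
\frac{d\ln r}{dx}=-\frac{0.264\sqrt{g_*}\,M_{\rm Pl}\langle\sigma v\rangle}{x^2}\,\frac{m_\chi n_X}{s}\ .
\end{equation}
With $m_\chi n_X/s=0.44$~eV, $g_*\simeq88$ and $\alpha_W=0.033$, this integrates to
\begin{equation}
r_\infty\lesssim\exp\left[-4.6\,({\rm TeV}/m_\chi)^2\right].
\end{equation}
The bound is $2\times10^{-3}$ for the benchmark and $10^{-2}$ at $1$~TeV, and Sommerfeld enhancement lowers it further. Annihilation signals today are smaller than those of a Majorana triplet of the same mass by a factor of about $2r_\infty$.

Two kinds of experiment are close to testing Eq.~(\ref{mass}). The ATLAS disappearing track search excludes a Majorana triplet below about $670$~GeV \cite{ATLAS}. A Dirac triplet has the same lifetime and twice the production rate. Scaling the cross section as $m^{-5}$ at fixed efficiency, we estimate a limit of $0.77$~TeV. This removes the low end of our uncertainty band and leaves the central value allowed.

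Scattering on nucleons proceeds through electroweak loops, with a cross section of roughly $(1\text{--}2)\times10^{-47}\ {\rm cm}^2$ \cite{Hisano,CDH}. The LZ limit near $1$~TeV is about $3\times10^{-47}\ {\rm cm}^2$ \cite{LZ}. Both signals are fixed by the weak charges of $\chi$ and do not decrease as $v_\ell$ grows.

\section{Conclusions}

We have presented an $SU(2)_\ell$ theory in which sphalerons at the bubble walls seed both the baryons and asymmetric dark matter near $1$~TeV. A single global symmetry stabilizes the DM and singles out one leading reaction that changes its number. That reaction would erase the dark asymmetry of an ideal gas completely. What survives is an electroweak correction, Eq.~(\ref{main}), which is independent of transport at the wall and insensitive to the transfer rate.

Compared with Refs.~\cite{FSTW,FP}, the theory has no GeV mediator and no dark radiation. Compared with earlier heavy ADM, it obtains the small ratio $n_X/n_B$ from measured gauge couplings. The price is a set of heavy vector-like leptons, one heavy scalar doublet, and the hierarchy $m_{\tilde e}\ll T_d\ll v_\ell$.

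The CP-violating current remains to be computed from the scalar potential, and the order $g^6$ susceptibility would sharpen the mass. A moderate improvement in disappearing track searches or in xenon experiments will test the predicted triplet.

\appendix

\section{Equilibrium conditions}
\label{appA}

For the benchmark, $H\simeq2\times10^{-6}$~GeV at $T=T_d$. The relevant rates are of order $T^5/v_\ell^4$ for $W'$ exchange, $10^{-2}m_\chi^2/T$ for chirality flips of the lightest new fermion, and $10^{-2}y_\Sigma^2T$ for the coupling of $\Sigma$ to leptons. Each is about $10^{-2}$~GeV, so all three processes are in equilibrium.

Chirality flips leave one chemical potential for each Dirac field. With generic flavor mixing, $W'$ exchange connects every lepton family to every partner family. This makes the lepton and partner chemical potentials family independent, and the electron Yukawa coupling is not needed. The quark Yukawas and strong sphalerons equilibrate the quark sector below a few times $10^6$~GeV \cite{Domcke}. The remaining conditions are
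\begin{gather}
\mu_u=\mu_q+\mu_H\ ,\qquad \mu_d=\mu_q-\mu_H\ ,\qquad \mu_l+\mu_{e^c}=\mu_H\ ,\qquad 3\mu_q+\mu_l=0\ ,\nonumber\\
\mu_\Sigma=\mu_l+\mu_H\ ,\qquad \mu_{\tilde l}-\mu_l=\mu_{\tilde e}-\mu_{e^c}=\mu_\chi-\mu_\Sigma\equiv w\ .
\end{gather}
Set $\mu_H=\mu_Y/2$ and $\mu_l+\mu_H=-\mu$. These conditions then give Eq.~(\ref{mus}) for all species with $X=0$. One further parameter, $w$, is left free, and it corresponds to the slow charge $X$. The reaction (\ref{reaction}) requires
\begin{equation}
0=2\mu_l+\mu_{e^c}+\mu_\Sigma+4w=-2\mu+4w\ .
\end{equation}
Hence $w=\mu/2$, which is Eq.~(\ref{mus}) for the partners.

\section{Susceptibilities}
\label{appB}

\subsection{Screening}

Since $\mu_{\tilde l}=0$, we need $\mathcal F_i$ only for $\chi$ and $\tilde e$. Each couples to a single gauge group. The pressure of a gauge theory with massless fermions is given to second order in the chemical potentials, with general group factors, in Eqs.~(3.8) and (A.4)--(A.9) of Ref.~\cite{V1}.

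Let $C$ be the Casimir of the fermion that carries the chemical potential, and $C_A$ that of the adjoint. Let $T_F=\sum_ft_f$ be the total index of the fermions, with a Weyl field counted as half a Dirac field. In this subsection $g$ denotes the coupling of the group in question. Define
\begin{equation}
a=\frac{g^2(\bar\Lambda)}{4\pi^2}\ ,\qquad \rho=\frac{C_A+T_F}{3}=\frac{m_D^2}{g^2T^2}\ ,\qquad L=\ln\frac{e^{\gamma_E}\bar\Lambda}{4\pi T}\ ,
\end{equation}
where $\bar\Lambda$ is the $\overline{\rm MS}$ scale and $m_D$ is the Debye mass. Dividing the interaction terms of order $\mu^2$ by the two-loop one gives
\begin{equation}
\mathcal F=1-4\sqrt{a\rho}+a\,f-\frac{a^{3/2}}{2\sqrt\rho}\left(A_0+\frac{\rho}{2}A_1-2KC_A^2\right),
\label{F}
\end{equation}
with $K=\frac{89}{24}+\frac{\pi^2}{6}-\frac{11}{6}\ln2$ and\footnote{For $SU(3)$, Eq.~(\ref{F}) reproduces the expanded series in Eq.~(5.2) of Ref.~\cite{V1} through order $g^5$, except that the constant 133 printed there comes out as 565. We follow the matching coefficients, which agree with the calculation at arbitrary $\mu$ in Ref.~\cite{V2}. Using 133 would raise $m_\chi$ by $16\%$.}
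\begin{eqnarray}
f&=&C_A\left[\frac{11}{6}L-2\ln(a\rho)+\frac{235}{72}+\frac{14}{9}\ln2-2\gamma_E-2\frac{\zeta'(-1)}{\zeta(-1)}\right]\nonumber\\
&&-\,C\left[\frac{35}{24}+\frac23\ln2\right]+T_F\left[\frac{13}{18}+\frac89\ln2-\frac23L\right],\nonumber\\
9A_0&=&C_A^2(22L+5)+C_AT_F(14L+9-16\ln2)-18S-4T_F^2(2L-1+4\ln2)\ ,\nonumber\\
9A_1&=&132\,C_A(2L+1)-216\,C-48\,T_F(2L-1+4\ln2)+56\,\zeta(3)\,(C_A+T_F)\ .
\end{eqnarray}
The quantity $S=\sum_ft_f\sum_bg_b^2C_b(f)/g^2$ includes exchange of all three SM gauge bosons inside the fermion loop.

The fermions of Table~\ref{light} give $T_F=17/2$ for $SU(2)_W$ and $19/2$ for $U(1)_Y$. We include the Higgs doublet by counting it as one Dirac doublet, which adds $1/2$ to each. This reproduces its contribution to $m_D$, so it is exact at orders $g^3$ and $g^4\ln g$. In the remaining terms it is an approximation that concerns about $5\%$ of $T_F$. We omit the soft Higgs and top Yukawa contributions of order $g^5$.

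We choose $\bar\Lambda=2\pi T\simeq5\times10^6$~GeV, so that $L=-0.116$. One-loop running through the thresholds of Eq.~(\ref{bench}) gives $g^2=0.47$, $g'^2=0.15$ and $g_s^2=0.6$. The inputs $(C_A,C,T_F,S)$ are $(2,2,9,16)$ for $\chi$ and $(0,1,10,28)$ for $\tilde e$. Equation~(\ref{F}) becomes
\begin{eqnarray}
\mathcal F_\chi&=&1-0.836+0.231+0.054=0.449\ ,\nonumber\\
\mathcal F_{\tilde e}&=&1-0.450+0.046+0.011=0.607\ ,
\end{eqnarray}
and $G=0.331$.

The second term is large, so the leading order alone would be numerically misleading. It is the first contribution from the Debye scale, and the later terms decrease. The last one supplies $15\%$ of $G$. The thermal corrections to Eq.~(\ref{sol}), mainly from the Higgs thermal mass and QCD \cite{BS}, change $R$ by less than $5\%$. We add these two numbers to obtain the $20\%$ uncertainty quoted in the text. It is an estimate and not a bound.

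\subsection{Heavy gauge boson exchange}

Below $v_\ell$, exchange of $W'$ and $Z'$ gives $\mathcal L=-(2/v_\ell^2)J^a_\mu J^{a\mu}$. Let $n_j^\uparrow$ and $n_j^\downarrow$ be the asymmetries of the upper and lower Weyl components of doublet $j=1,\dots,12$. As for neutrinos in matter \cite{NR}, the direct and exchange terms give the lower component the potential
\begin{equation}
V_j=\frac{1}{v_\ell^2}\Big[-\sum_k\big(n_k^\uparrow-n_k^\downarrow\big)+2n_j^\uparrow+n_j^\downarrow\Big]\ .
\end{equation}
Table~\ref{light} gives $\sum_jn_j^\uparrow=-\mu T^2$ and $\sum_jn_j^\downarrow=0$. Hence $\sum_jV_j=10\mu T^2/v_\ell^2$, and
\begin{equation}
\delta n_X=-\frac{T^2}{6}\sum_jV_j=-10\,\frac{T^2}{v_\ell^2}\,\frac{\mu T^2}{6}\ .
\end{equation}
The accompanying shift of $\mu_Y$ drops out by Eq.~(\ref{zero}). The potential from $\eta$ exchange is smaller by a factor of order $v_\ell^2/\Lambda^2$.

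\end{document}
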